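\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\DeclareMathOperator{\tr}{tr}

\title{Exact fermion pair creation with coupled spin states\\ in de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute exactly the number of fermion pairs created in de Sitter spacetime by homogeneous backgrounds of constant strength, including those which mix the spin states. For all of them the semiclassical exponential is replaced by an exact ratio of probabilities, and the amplitudes are given by a convergent matrix product. For an electric field with an axial chemical potential and dipole moments, we find a sum rule for all momenta and elementary expressions for all pair probabilities at transverse momenta. For a massive doublet in an isotropic axion--$SU(2)$ background, we find the complete distribution of pairs in closed form for all momenta, including the sector which has so far been treated numerically.
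\end{abstract}

\section{Introduction}

An electric field creates pairs from the vacuum \cite{schwinger}, and so does an expanding universe \cite{parker}. The two effects act together whenever a gauge field is present during inflation. This situation is usually modelled by a field of constant strength in de Sitter (dS) spacetime \cite{frob,koba}.

For a Dirac fermion of mass $m$ and charge $e$ in $\mathrm{dS}_4$, with Hubble rate $H$ and an electric field $E$ along the third axis, Stahl and Strobel \cite{SS} found the semiclassical number of pairs
\begin{equation}
n_\bk\simeq\e^{-2\pi(\mu-\lambda r)}\,\theta(\lambda r),\qquad
\lambda=\frac{eE}{H^2},\quad \gamma=\frac mH,\quad \mu^2=\lambda^2+\gamma^2,\quad r=\frac{k_3}{k},
\label{source}
\end{equation}
which is also the result for bosons. The exact mode functions of this problem are now known, in $\mathrm{dS}_2$ \cite{SSX} and in $\mathrm{dS}_4$ \cite{HFY}. They are also known for a fermion coupled only to a rolling axion \cite{AS,APPRS}. In all these cases a spin operator is conserved, and the Dirac equation splits into two-level systems which are solved by Whittaker functions.

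This splitting is lost in several backgrounds of interest. One is an electric field combined with a rolling axion, which has been studied in flat spacetime by numerical and semiclassical methods \cite{DEM,KY}. Another is the isotropic $SU(2)$ field of gauge-flation and chromo-natural inflation \cite{gaugeflation,CNI}. Massless fermions in an isotropic $SU(2)$ field were treated in \cite{DEMS}. For a massive doublet, half of the components obey four coupled equations, which were integrated numerically in \cite{MML}. The study of backreaction in \cite{ALL} showed that this coupled sector cannot be neglected.

Here we compute the late-time number of pairs in such backgrounds without approximation. For any constant background and any number of flavours, we obtain the exact counterpart (\ref{balance}) of (\ref{source}), and a product formula (\ref{product}) for all amplitudes. Our main result is the elementary solution (\ref{main})--(\ref{VW}) of the coupled four-level problem with a reflection symmetry. It gives the complete distribution of pairs for the massive $SU(2)$ doublet, and for transverse momenta in an electric field with axion and dipole couplings. For the electric field we also find the sum rule (\ref{sumrule}), valid for all momenta. To our knowledge these expressions are new.

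The method builds on earlier ideas. Sinitsyn \cite{sinitsyn} derived constraints on Landau--Zener--Coulomb models by continuing solutions through a half plane of complex time. He combined them with discrete symmetries, and solved the general two-level case in this way. Constraints on minors of Landau--Zener scattering matrices appear in \cite{SLC}. Our identities (\ref{turn}) and (\ref{thermal}) are versions of such constraints, and of the monodromy relation of the theory of Stokes matrices \cite{boalch}. In cosmology, Garcia-Saenz, Lu and Renaux-Petel \cite{GLR} have recently used the reflection of conformal time for free bosons and for two mixed scalars. Connection coefficients were expressed as limits of series coefficients in \cite{schafke}, and Stokes matrices as infinite products in \cite{TX}. We derive below the versions that we need.

In section \ref{basics} we bring the Dirac equation to a common form for all backgrounds. Section \ref{exact} contains the general computation. We apply it to the constant electric field in section \ref{sec:const} and to the $SU(2)$ field in section \ref{sec:su2}, and conclude in section \ref{ccl}.

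\section{Dirac field in dS spacetime}
\label{basics}

We set $\hbar=1$ and use the metric
\begin{equation}
\dd s^2=a(\eta)^2(\dd\eta^2-\dd\mathbf x^2),\qquad a(\eta)=-\frac1{H\eta},\qquad -\infty<\eta<0 .
\end{equation}
The fermion $\psi$ may carry flavour and colour indices, and all other fields are external. We call the background \emph{constant} if, in the comoving orthonormal frame and in a suitable gauge, it adds to the massless Dirac Lagrangian only Hermitian bilinears without derivatives and with constant coefficients. The rescaling $\Psi=a^{3/2}\psi$ removes the spin connection and leaves one factor of $a$ in front of each such bilinear. A mode of comoving momentum $\bk\ne0$ therefore obeys
\begin{equation}
\ii\partial_\eta\Psi=\left(\boldsymbol\alpha\cdot\bk+aHM\right)\Psi ,
\end{equation}
where $M$ is a constant Hermitian matrix which does not depend on $\bk$. In the variable $z=-k\eta$ this reads
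\begin{equation}
\Psi'(z)=\ii\left(u+\frac Mz\right)\Psi(z),\qquad u=\boldsymbol\alpha\cdot\hk,\qquad u^\dagger=u,\qquad u^2=1 .
\label{dirac}
\end{equation}
Early times correspond to $z\to\infty$ and late times to $z\to0$. The evolution is unitary for $z>0$.

We write the Dirac matrices in terms of two commuting sets of Pauli matrices, $\beta=\rho_3$, $\gamma_5=\rho_1$ and $\boldsymbol\alpha=\rho_1\boldsymbol\sigma$. The constant electric field shifts $k_3$ to $k_3+\lambda/\eta$, as in \cite{SS}. We allow in addition for an axion coupling $f^{-1}\partial_\mu\phi\,\bar\psi\gamma^\mu\gamma_5\psi$ with constant $\dot\phi$, an anomalous magnetic moment $d_m$ and an electric dipole moment $d_e$. Then
\begin{equation}
M=\gamma\rho_3-\kappa\rho_1+\sigma_3\left(-\lambda\rho_1+\nu\rho_2+\delta\rho_3\right),\qquad
\kappa=\frac{\dot\phi}{fH},\quad \nu=\frac{d_mE}{H},\quad\delta=\frac{d_eE}{H},
\label{MU1}
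\end{equation}
which also fixes our sign conventions. The case of \cite{SS,HFY} is $\kappa=\nu=\delta=0$.

The isotropic $SU(2)$ background is $A^b_i=aQ\,\delta^b_i$ with constant $Q$. For a doublet with generators $\boldsymbol\tau/2$ and gauge coupling $g$, the momentum is shifted to $\bk-gaQ\boldsymbol\tau/2$, so that
\begin{equation}
M=\gamma\rho_3-\rho_1\left(\kappa+\frac\xi2\,\boldsymbol\sigma\cdot\boldsymbol\tau\right),\qquad \xi=\frac{gQ}{H}.
\label{MSU2}
\end{equation}

Until section \ref{sec:const}, $M$ is an arbitrary Hermitian $2N\times2N$ matrix, with eigenvalues $\varepsilon_j$ and orthonormal eigenvectors $v_j$. The eigenspaces $\mathcal H_\pm$ on which $u=\pm1$ both have dimension $N$, and $\Pi_\pm$ are their projectors. We split $M$ into parts which commute and anticommute with $u$,
\begin{equation}
M_d=\tfrac12(M+uMu),\qquad M_o=\tfrac12(M-uMu),\qquad B_\pm=M_d\big|_{\mathcal H_\pm}.
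\end{equation}
Reversing $\bk$ replaces $u$ by $-u$. It exchanges $\mathcal H_+$ with $\mathcal H_-$ and $B_+$ with $B_-$. A quantity written without a momentum label refers to $+\bk$.

\section{Exact number of pairs in dS spacetime}
\label{exact}

We will not need a solution of (\ref{dirac}) in terms of special functions. The computation has three steps:
\begin{itemize}
\item Construct the in and out mode functions for complex $z$.
\item Rotate $z$ by $\pi$ to relate the amplitudes at $\bk$ and $-\bk$.
\item Extract the number of pairs, as an infinite product in general, and by linear algebra when there are enough relations.
\end{itemize}

\subsection{Mode functions}

\subsubsection{Late times}
Inserting a power series in (\ref{dirac}) gives a matrix solution $\Phi$, defined by
\begin{equation}
\Phi(z)v_j=z^{\ii\varepsilon_j}\sum_{\ell\ge0}\frac{(\ii z)^\ell}{\ell!}\,w_{j,\ell},\qquad
w_{j,0}=v_j,\qquad
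w_{j,\ell}=\left[1-\frac{\ii(M-\varepsilon_j)}{\ell}\right]^{-1}u\,w_{j,\ell-1}.
\label{out}
\end{equation}
Since $M$ is Hermitian, the inverse exists and has norm at most one. Hence $\|w_{j,\ell}\|\le1$, and the series converges everywhere. For $z>0$ the matrix $\Phi^\dagger\Phi$ is constant and tends to $1$ at the origin, so $\Phi$ is unitary. Under $u\to-u$ the vector $w_{j,\ell}$ acquires a factor $(-1)^\ell$, and therefore
\begin{equation}
\Phi^{-\bk}(z\e^{\ii\pi})=\Phi^{\bk}(z)\,\e^{-\pi M}.
\label{outturn}
\end{equation}

\subsubsection{Early times}
We look for a solution $\Psi_+$, acting on $\mathcal H_+$, which has positive frequency uniformly in the closed upper half plane,
\begin{equation}
\Psi_+(z)=\left[\Pi_++O(1/z)\right]\e^{\ii z}z^{\ii B_+},\qquad 0\le\arg z\le\pi .
\label{inplus}
\end{equation}
To construct it we substitute
\begin{equation}
\Psi_+=\left(1-\frac{uM_o}{2z}\right)\e^{\ii z}z^{\ii M_d}\,G(z).
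\end{equation}
Because $[u,uM_o]=2M_o$, the terms of order $1/z$ cancel in (\ref{dirac}). The matrices $z^{\pm\ii M_d}$ commute with $u$ and are bounded in the half plane. We are left with
\begin{equation}
G'=\ii(u-1)G+T(z)G,\qquad \|T(z)\|\le c/|z|^2,
\label{Geq}
\end{equation}
where $T$ is analytic for large $|z|$. Consider on the domain $\operatorname{Im}z\ge0$, $|z|\ge z_0$ the equation
\begin{equation}
G(z)=\Pi_+-\ii\int_0^\infty\e^{(u-1)t}\,T(z+\ii t)\,G(z+\ii t)\,\dd t .
\end{equation}
We have $\|\e^{(u-1)t}\|\le1$ and $|z+\ii t|^2\ge|z|^2+t^2$, so the integral is bounded by $\pi c\sup\|G\|/(2|z|)$. For large $z_0$ the right-hand side is thus a contraction on the bounded continuous functions which are analytic in the interior. Its fixed point obeys $G=\Pi_++O(1/z)$, and an integration by parts shows that it solves (\ref{Geq}). This proves (\ref{inplus}). As a solution of (\ref{dirac}), $\Psi_+$ continues analytically to all values of $\arg z$.

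If $\Psi(z)$ solves (\ref{dirac}) for $-\bk$, then $\Psi(z\e^{\ii\pi})$ solves it for $\bk$. The solution of negative frequency is therefore
\begin{equation}
\Psi_-^{\bk}(z)=\Psi_+^{-\bk}(z\e^{\ii\pi})\,\e^{\pi B_-}
=\left[\Pi_-+O(1/z)\right]\e^{-\ii z}z^{\ii B_-},\qquad -\pi\le\arg z\le0 .
\label{inminus}
\end{equation}
Norms are conserved for $z>0$. Hence $\Psi_\pm$ are uniquely fixed by their behaviour as $z\to+\infty$, and $(\Psi_+,\Psi_-)$ is unitary on the positive axis.

\subsubsection{Probabilities}
The Bogoliubov coefficients are the entries of the unitary matrix $(C_+,C_-)$ defined by
\begin{equation}
\Psi_\pm(z)=\Phi(z)\,C_\pm .
\end{equation}
In the Bunch--Davies vacuum the $N$ modes $\Psi_-$ are filled. We expand this Slater determinant in the out levels $v_j$. The probability $P_I$ that exactly the levels of a set $I$ of $N$ elements are filled, and the mean occupation $f_j$ of the level $j$, are
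\begin{equation}
P_I=\left|\det (C_-)_I\right|^2,\qquad f_j=\|C_-^\dagger v_j\|^2=1-\|C_+^\dagger v_j\|^2,\qquad \sum_jf_j=N .
\label{prob}
\end{equation}
Here $(C_-)_I$ consists of the rows in $I$.

In cosmic time $t$, the level $j$ oscillates as $z^{\ii\varepsilon_j}\propto\e^{-\ii\varepsilon_jHt}$. For $\varepsilon_j>0$ the number of particles is thus $f_j$. For $\varepsilon_j<0$ the number of antiparticles, which carry momentum $-\bk$, is $1-f_j$. With an axion coupling the notion of particle depends on the field basis \cite{APPRS}. We always use the basis in which $M$ is constant.

\subsection{Half turn in complex time}
Combining (\ref{outturn}) and (\ref{inminus}) we obtain
\begin{equation}
C_-(\bk)=\e^{-\pi M}\,C_+(-\bk)\,\e^{\pi B_-}.
\label{turn}
\end{equation}
The same relation at the opposite momentum reads $C_+(\bk)=\e^{\pi M}C_-(-\bk)\e^{-\pi B_+}$. Since $C_\pm(-\bk)$ are isometries,
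\begin{equation}
C_-^\dagger\,\e^{2\pi M}C_-=\e^{2\pi B_-},\qquad C_+^\dagger\,\e^{-2\pi M}C_+=\e^{-2\pi B_+}.
\label{thermal}
\end{equation}
The traces of these identities are
\begin{equation}
\sum_jf_j\,\e^{2\pi\varepsilon_j}=\tr\e^{2\pi B_-},\qquad
\sum_j(1-f_j)\,\e^{-2\pi\varepsilon_j}=\tr\e^{-2\pi B_+}.
\label{traces}
\end{equation}
Let $b_{\min}$ and $b_{\max}$ be the extreme eigenvalues of $B_-$. The norm of one row of (\ref{turn}) gives
\begin{equation}
\e^{-2\pi(\varepsilon_j-b_{\min})}\left[1-f_j(-\bk)\right]\le f_j(\bk)\le\e^{-2\pi(\varepsilon_j-b_{\max})}\left[1-f_j(-\bk)\right].
\label{bounds}
\end{equation}
Finally we take the determinant of the rows $I$ of (\ref{turn}). Complementary minors of a unitary matrix have the same modulus, so $|\det C_+(-\bk)_I|^2=P_{I^c}(-\bk)$, where $I^c$ is the complement of $I$. For every constant background we thus find the detailed balance relation
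\begin{equation}
P_I(\bk)=\exp\Big[-2\pi\Big(\sum_{j\in I}\varepsilon_j-\tr B_-\Big)\Big]\,P_{I^c}(-\bk).
\label{balance}
\end{equation}

\subsection{Product formula}
The amplitudes themselves follow from the recursion (\ref{out}). We fix $j$ and put $K=M_d-\varepsilon_j$ and $x_\ell=u^\ell w_{j,\ell}$. Then $\|x_\ell\|\le1$ and
\begin{equation}
x_\ell=\left[1+\frac{\ii K+\ii(-1)^\ell M_o}{\ell}+O(\ell^{-2})\right]x_{\ell-1}.
\end{equation}
It follows that the vectors $\tilde x_\ell=\ell^{-\ii K}\left[1-\ii(-1)^\ell M_o/(2\ell)\right]x_\ell$ obey $\tilde x_\ell-\tilde x_{\ell-1}=O(\ell^{-2})$. They converge to a vector $x_\infty$, and
\begin{equation}
x_\ell=\ell^{\ii K}x_\infty+O(1/\ell).
\end{equation}

The function $\Psi_-(\bar z)^\dagger\Phi(z)$ is analytic in $z$ and equals $C_-^\dagger$ on the positive axis, so it is constant. We evaluate it at $z=y\e^{\ii\pi/2}$ with $y\to\infty$, where (\ref{inminus}) applies to $\bar z$. Using $(-1)^\ell\Pi_-w_{j,\ell}=\Pi_-x_\ell$ and $\|w_{j,\ell}\|\le1$, we get
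\begin{equation}
C_-^\dagger v_j=\e^{\pi K/2}\,y^{-\ii K}\sum_{\ell\ge0}\frac{\e^{-y}y^\ell}{\ell!}\,\Pi_-x_\ell+O(1/y).
\end{equation}
By Chebyshev's inequality, the total Poisson weight outside $|\ell-y|\le y^{2/3}$ tends to zero. Inside this window $y^{-\ii K}x_\ell\to x_\infty$ uniformly. Therefore
\begin{equation}
C_-^\dagger v_j=\e^{\pi(B_--\varepsilon_j)/2}\lim_{\ell\to\infty}(-1)^\ell\,\ell^{-\ii(B_--\varepsilon_j)}\,\Pi_-w_{j,\ell},\qquad
f_j=\lim_{\ell\to\infty}\left\|\e^{\pi(B_--\varepsilon_j)/2}\,\Pi_-w_{j,\ell}\right\|^2 .
\label{product}
\end{equation}
By (\ref{out}), $w_{j,\ell}$ is a product of $\ell$ explicit matrices applied to $v_j$. The error at finite $\ell$ is $O(1/\ell)$.

As a check, take $M=\gamma\rho_3$, $u=\rho_1$ and $\varepsilon_j=\gamma$. Then $B_-=0$ and
\[
f_j=\tfrac12\e^{-\pi\gamma}\prod_{\ell\ \mathrm{odd}}\left(1+\frac{4\gamma^2}{\ell^2}\right)^{-1}=\frac1{\e^{2\pi\gamma}+1},
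\]
which is the usual result for purely gravitational creation.

\subsection{Closed forms}

\subsubsection{Two levels}
Let $N=1$, let $M$ have eigenvalues $\pm\mu$, and write $B_-=b$. The first relation (\ref{traces}) and (\ref{balance}) give the known two-level result (see \cite{sinitsyn})
\begin{equation}
n_\bk=\frac{\e^{2\pi b}-\e^{-2\pi\mu}}{2\sinh2\pi\mu}=\e^{-2\pi(\mu-b)}\,(1-n_{-\bk}).
\label{two}
\end{equation}

\subsubsection{Four levels with a reflection symmetry}
\label{four}
Let $N=2$, and suppose that there is a matrix $R$ such that
\begin{equation}
R^\dagger=R,\qquad R^2=1,\qquad RM=MR,\qquad Ru=-uR .
\label{R}
\end{equation}
Since $R$ does not commute with $u$, it is not conserved and does not split the system. Instead it maps solutions for $\bk$ to solutions for $-\bk$. We choose the $v_j$ with $Rv_j=s_jv_j$, $s_j=\pm1$. By uniqueness of the mode functions, $\Phi^{-\bk}=R\Phi^{\bk}R$ and $\Psi^{-\bk}_\pm=R\Psi_\pm^{\bk}R$. Hence
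\begin{equation}
C_\pm(-\bk)=R\,C_\pm(\bk)R,\qquad P_I(-\bk)=P_I(\bk).
\label{even}
\end{equation}
The relation (\ref{turn}) now involves a single momentum. With $Y=R\e^{\pi M}$, whose eigenvalues are $y_j=s_j\e^{\pi\varepsilon_j}$, it reads $YC_-=C_+R\e^{\pi B_-}$. Since $C_-^\dagger C_+=0$, we obtain two further identities,
\begin{equation}
C_-^\dagger YC_-=0,\qquad C_+^\dagger Y^{-1}C_+=0 .
\label{null}
\end{equation}
Together with (\ref{prob}) and (\ref{traces}), their traces fix four moments of the four occupations,
\begin{equation}
\sum_j\frac{f_j}{y_j}=\sum_j\frac1{y_j},\qquad\sum_jf_j=2,\qquad\sum_jf_jy_j=0,\qquad\sum_jf_jy_j^2=\tr\e^{2\pi B_-}.
\label{moments}
\end{equation}
If the $y_j$ are distinct, we can use these moments to evaluate $\sum_if_iy_i^{-1}\prod_{l\ne j}(y_i-y_l)$, in which only $i=j$ contributes. This gives
\begin{equation}
f_j=\frac{y_j\left(\tr\e^{2\pi B_-}+e_2\right)-e_3}{\prod_{l\ne j}(y_j-y_l)},
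\end{equation}
where $e_2$ and $e_3$ are the elementary symmetric polynomials of the three $y_l$ with $l\neq j$.

In our applications $M$ has eigenvalues $\pm\mu_s$ on the eigenspace $R=s$, which we call the branch $s=\pm$. We assume $\mu_s>0$ and allow $\mu_+=\mu_-$. As $R$ intertwines $B_+$ and $B_-$, we have $\tr B_-=\frac12\tr M=0$. We denote the eigenvalues of $B_-$ by $\pm\chi$, with $\chi\ge0$, and define
\begin{equation}
\Sigma=\frac\pi2(\mu_++\mu_-),\qquad\Delta=\frac\pi2(\mu_+-\mu_-).
\end{equation}
There are six final states. Let $P_0$ and $P_2$ be the probabilities of no pair and of two pairs. Let $P_{ss'}$ be the probability of one particle on the branch $s$ and one antiparticle on the branch $s'$.

By (\ref{balance}) and (\ref{even}), there are numbers $U$, $V$, $W$ such that
\[
P_0=V\e^{2\Sigma},\qquad P_2=V\e^{-2\Sigma},\qquad P_{\pm\pm}=W\e^{\mp2\Delta},\qquad P_{+-}=P_{-+}=U .
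\]
The Cauchy--Binet formula applied to the first identity (\ref{null}) gives
\begin{equation}
0=\det(C_-^\dagger YC_-)=\sum_IP_I\prod_{j\in I}y_j=2U-2V-2W .
\end{equation}
Because $P_{+-}=P_{-+}$, each branch has the same mean number $n_s$ of particles and of antiparticles. The third moment relation in (\ref{moments}) then says that
\begin{equation}
X=n_s\e^{\pi\mu_s}+(1-n_s)\e^{-\pi\mu_s}
\label{X}
\end{equation}
has the same value on both branches. With the identity $\e^{\pm2\pi\mu}=2\e^{\pm\pi\mu}\cosh\pi\mu-1$, the fourth relation becomes
\begin{equation}
2X(\cosh\pi\mu_++\cosh\pi\mu_-)-2=2\cosh2\pi\chi ,\qquad\text{that is}\qquad X=\frac{\cosh^2\pi\chi}{\cosh\Sigma\cosh\Delta}.
\end{equation}
It remains to find $V$ and $W$. Adding the probabilities with and without a particle on the branch $+$, we have
\[
n_+=V(1+\e^{-2\Sigma})+W(1+\e^{-2\Delta}),\qquad 1-n_+=V(1+\e^{2\Sigma})+W(1+\e^{2\Delta}).
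\]
Their sum and (\ref{X}) give
\begin{equation}
4V\cosh^2\Sigma+4W\cosh^2\Delta=1,\qquad 4(V+W)\cosh\Sigma\cosh\Delta=X .
\end{equation}
This system has a unique solution, since $\cosh^2\Sigma-\cosh^2\Delta=\sinh\pi\mu_+\sinh\pi\mu_->0$. The exact number of pairs is therefore
\begin{equation}
\boxed{\;n_s=\frac1{2\sinh\pi\mu_s}\left[\frac{2\cosh^2\pi\chi}{\cosh\pi\mu_++\cosh\pi\mu_-}-\e^{-\pi\mu_s}\right],\;}
\label{main}
\end{equation}
and their full distribution is
\begin{equation}
P_0=V\e^{2\Sigma},\qquad P_2=V\e^{-2\Sigma},\qquad P_{\pm\pm}=W\e^{\mp2\Delta},\qquad P_{+-}=P_{-+}=V+W,
\label{dist}
\end{equation}
with
\begin{equation}
V=\frac{1-\cosh^2\pi\chi/\cosh^2\Sigma}{4\sinh\pi\mu_+\sinh\pi\mu_-},\qquad
W=\frac{\cosh^2\pi\chi/\cosh^2\Delta-1}{4\sinh\pi\mu_+\sinh\pi\mu_-}.
\label{VW}
\end{equation}

The semiclassical limit can be read off from (\ref{main}). We label the heavy and the light branch by $>$ and $<$, and assume
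\begin{equation}
0<\mu_>-\mu_<<2\chi<\mu_>+\mu_< .
\label{triangle}
\end{equation}
If $M$ is multiplied by a factor $L\to\infty$, then
\begin{equation}
n_>\simeq\e^{-2\pi(\mu_>-\chi)},\qquad n_<\simeq\e^{-\pi(\mu_>+\mu_<-2\chi)},
\label{semi}
\end{equation}
with relative errors exponentially small in $L$. The light particles are suppressed by the \emph{mean} of the two effective masses, rather than by their own mass as in (\ref{two}).

\section{Pair creation by a constant electric field in dS spacetime}
\label{sec:const}

We now take $M$ from (\ref{MU1}). It commutes with $\sigma_3$, and for $\sigma_3=s$ its eigenvalues are $\pm\mu_s$ with
\begin{equation}
\mu_s^2=(\lambda+s\kappa)^2+(\gamma+s\delta)^2+\nu^2 ,
\end{equation}
which we assume to be nonzero. To find $B_\pm$ we write $\sigma_3=r\,\boldsymbol\sigma\cdot\hk+r_\perp\boldsymbol\sigma\cdot\hat{\mathbf e}$, where $\hat{\mathbf e}$ is a unit vector orthogonal to $\hk$ and $r_\perp=\sqrt{1-r^2}$. The terms of $M$ which commute with $u=\rho_1\boldsymbol\sigma\cdot\hk$ are
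\begin{equation}
M_d=-\lambda r\,u+Z,\qquad Z=-\kappa\rho_1+r_\perp\,\boldsymbol\sigma\cdot\hat{\mathbf e}\,(\nu\rho_2+\delta\rho_3).
\end{equation}
The three terms of $Z$ anticommute with each other, and $\tr Z=\tr uZ=0$. Hence $B_-$ and $-B_+$ both have the eigenvalues $\lambda r\pm\chi$, where
\begin{equation}
\chi^2=\kappa^2+(1-r^2)(\nu^2+\delta^2).
\label{chi}
\end{equation}

Let $n_s$ and $\bar n_s$ be the numbers of particles and antiparticles on the branch $s$. The two relations (\ref{traces}) have the same right-hand side, and their difference is $\sum_s(n_s-\bar n_s)\cosh2\pi\mu_s=0$. We also have $\sum_s(n_s-\bar n_s)=0$ from (\ref{prob}). If $\mu_+\ne\mu_-$ this implies $n_s=\bar n_s$. If $\mu_+=\mu_-$, only the sums over $s$ enter (\ref{traces}), and these are equal. In both cases we find, for all momenta and all couplings,
\begin{equation}
\sum_{s=\pm}\left(n_s\sinh2\pi\mu_s+\tfrac12\e^{-2\pi\mu_s}\right)=\e^{2\pi\lambda r}\cosh2\pi\chi .
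\label{sumrule}
\end{equation}
Each $n_s$ is given by (\ref{product}), and is bounded by (\ref{bounds}) with $b_{\max}=\lambda r+\chi$ and $b_{\min}=\lambda r-\chi$. We now go through the cases in which more explicit expressions follow.

For minimal coupling, $\kappa=\nu=\delta=0$, the two bounds coincide, and each spin state is described by (\ref{two}) with $b=\lambda r$. The exponential in (\ref{source}) is thus exactly the ratio $n_\bk/(1-n_{-\bk})$, for any $\mu$ and on both sides of the step function. Equation (\ref{balance}) extends this statement to all constant backgrounds.

If $\lambda\kappa+\gamma\delta=0$, then $\mu_+=\mu_-$, and (\ref{sumrule}) gives the total number for all momenta,
\begin{equation}
n_++n_-=\frac{\e^{2\pi\lambda r}\cosh2\pi\chi-\e^{-2\pi\mu_+}}{\sinh2\pi\mu_+}.
\label{pauli}
\end{equation}
This includes a fermion with an arbitrary anomalous magnetic moment and $\kappa=\delta=0$.

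For momenta along the field, $r=\pm1$, the spin $\sigma_3$ is conserved, and (\ref{two}) applies with $\mu=\mu_s$ and $b=r(\lambda+s\kappa)$. Both bounds (\ref{bounds}) are then attained, one on each branch.

For transverse momenta, $r=0$, the matrix $R=\sigma_3$ satisfies (\ref{R}). The number of pairs and its distribution are given by (\ref{main})--(\ref{VW}) with $\chi^2=\kappa^2+\nu^2+\delta^2$, for arbitrary couplings. The $\mu_\pm$ are the lengths of the vectors $(\kappa,\nu,\delta)\pm(\lambda,0,\gamma)$. The triangle inequality therefore gives $|\Delta|\le\pi\chi\le\Sigma$, which is precisely the condition $V,W\ge0$.

The exponent of $n_<$ in (\ref{semi}) can be checked independently. Take $r=\nu=\delta=0$ and $\kappa>\lambda>0$. The instantaneous energy of the light branch is $H[\gamma^2+(p-\kappa)^2]^{1/2}$, with $p=\sqrt{z^2+\lambda^2}$. It has an avoided crossing at $p=\kappa$, where $|\dot p|/H=(\kappa^2-\lambda^2)/\kappa$. The Landau--Zener exponent of this crossing is $\pi\gamma^2\kappa/(\kappa^2-\lambda^2)$. This is indeed the leading term of $\pi(\mu_++\mu_--2\kappa)$ for $\gamma\ll\kappa-\lambda$.

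For oblique momenta, we use $0\le n_<\le1$ in (\ref{sumrule}) and obtain
\begin{equation}
n_>=\e^{-2\pi(\mu_>-\lambda r-\chi)}\;\frac{1+\e^{-4\pi\chi}-\vartheta}{1-\e^{-4\pi\mu_>}},\qquad
0\le\vartheta\le2\,\e^{-2\pi(\lambda r+\chi-\mu_<)} .
\label{heavy}
\end{equation}
In the cone $\lambda r+\chi>\mu_<$, this is a semiclassical formula for the heavy branch with an explicit error bound. The exponents in (\ref{semi}) and (\ref{heavy}) differ in general from the one in (\ref{source}). The semiclassical agreement between bosons and fermions found in \cite{SS} therefore does not survive the additional couplings.

Finally we take the limit of flat spacetime. We let $H\to0$ with $\lambda,r>0$, keeping fixed $m$, $E$, $\dot\phi/f$, $d_m$ and the physical transverse momentum $p_\perp=H\lambda r_\perp$. Then $\lambda(1-r)\to p_\perp^2/(2eE)$. For $\kappa=\delta=0$, equation (\ref{pauli}) gives
\begin{equation}
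n_++n_-\to\sum_\pm\exp\left[-\pi\,\frac{m^2+(p_\perp\pm d_mE)^2}{eE}\right],
\end{equation}
which is Schwinger's spectrum when $d_m=0$. For $\nu=\delta=0$ and $\dot\phi\ne0$ we have $\lambda r+\chi-\mu_<\to\infty$, and (\ref{heavy}) gives
\begin{equation}
n_>\to\exp\left[-\pi\,\frac{m^2+p_\perp^2}{eE}\right]
\end{equation}
for any axion velocity. In this limit the enhancement found in \cite{DEM} can thus only concern the light branch.

\section{Pair creation by an isotropic $SU(2)$ field in dS spacetime}
\label{sec:su2}

For the background (\ref{MSU2}) all momenta can be treated in closed form. Let $R$ be the operator which exchanges spin and isospin, so that $\boldsymbol\sigma\cdot\boldsymbol\tau=2R-1$. Then
\begin{equation}
M=\gamma\rho_3-\rho_1\left(\kappa-\frac\xi2+\xi R\right).
\end{equation}
On the triplet $R=+1$ and on the singlet $R=-1$, its eigenvalues are $\pm\mu_+$ and $\pm\mu_-$ respectively, with
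\begin{equation}
\mu_\pm^2=\gamma^2+\kappa_\pm^2,\qquad\kappa_+=\kappa+\frac\xi2,\qquad\kappa_-=\kappa-\frac{3\xi}2 .
\end{equation}
We assume $\gamma\ne0$. The total helicity $h=\frac12(\boldsymbol\sigma+\boldsymbol\tau)\cdot\hk$ commutes with $u$ and with $M$, and splits the eight components into three independent sectors.

The sectors $h=\pm1$ have two levels each, with $R=1$ and $u=h\rho_1$. They are the ones solved by Whittaker functions in \cite{MML,ALL}, and (\ref{two}) applies with $\mu=\mu_+$ and $b=h\kappa_+$.

The sector $h=0$ is the coupled one. It has four levels, and on it $\boldsymbol\tau\cdot\hk=-\boldsymbol\sigma\cdot\hk$. Hence $RuR=\rho_1\boldsymbol\tau\cdot\hk=-u$, and (\ref{R}) holds. The matrices $\rho_3$ and $\rho_1R$ anticommute with $u$, so $M_d=-(\kappa-\xi/2)\rho_1$ and
\begin{equation}
\chi=\left|\kappa-\frac\xi2\right| .
\end{equation}
With these values, (\ref{main})--(\ref{VW}) give the complete distribution of pairs in the coupled sector. Adding the three sectors, the total number of pairs for each momentum is
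\begin{equation}
n_\bk^{\rm tot}=\frac{\cosh2\pi\kappa_+-\e^{-2\pi\mu_+}}{\sinh2\pi\mu_+}
+\sum_{s=\pm}\frac1{2\sinh\pi\mu_s}\left[\frac{2\cosh^2\pi(\kappa-\xi/2)}{\cosh\pi\mu_++\cosh\pi\mu_-}-\e^{-\pi\mu_s}\right].
\label{su2total}
\end{equation}
The probability that the mode remains in its vacuum is the product over the sectors,
\begin{equation}
P^{\rm vac}_\bk=\e^{\pi(3\mu_++\mu_-)}\;\frac{\cosh^2\pi\mu_+-\cosh^2\pi\kappa_+}{\sinh^22\pi\mu_+}\;
\frac{\cosh^2\Sigma-\cosh^2\pi(\kappa-\xi/2)}{4\cosh^2\Sigma\,\sinh\pi\mu_+\sinh\pi\mu_-}.
\label{su2vac}
\end{equation}
For $\xi=0$ the sum over $s$ in (\ref{su2total}) equals the first term, and (\ref{su2vac}) is the square of the contribution of $h=\pm1$. This is as it should be for two identical fermions coupled only to the axion.

If $\xi\ne0$ and $\kappa\ne\xi/2$, the inequalities (\ref{triangle}) hold. Indeed $\mu_+\neq\mu_-$, and the vectors $(\gamma,\kappa_+)$ and $(-\gamma,\kappa_-)$ are not parallel and have a sum of length $2\chi$. We can thus use (\ref{semi}) to compare the sectors in the semiclassical limit. For $\kappa/\xi<-1/2$ the $\kappa_\pm$ have the same sign and $|\kappa_-|>|\kappa_+|$, so $2\chi=|\kappa_+|+|\kappa_-|$ and
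\begin{equation}
\frac{n_{h=0}}{n_{h=1}+n_{h=-1}}\simeq\exp\Big\{\pi\big[(\mu_+-|\kappa_+|)-(\mu_--|\kappa_-|)\big]\Big\}.
\end{equation}
The exponent is positive, because $\sqrt{\gamma^2+x^2}-x$ decreases with $x$. In the notation of \cite{MML}, where $\xi_A=\xi$ and $2\xi_\varphi=-\kappa$, this regime is $\xi_\varphi/\xi_A>1/4$. There the sectors which were previously solvable contain only an exponentially small fraction of the pairs of each momentum.

\section{Conclusions}
\label{ccl}

We have computed the late-time number of fermion pairs in $\mathrm{dS}_4$ without a semiclassical expansion and without assuming that a spin operator is conserved. For every constant background, the probabilities obey the detailed balance relation (\ref{balance}), which contains the exponential of \cite{SS} as its two-level case, and the amplitudes are given by (\ref{product}).

The main result is the closed solution (\ref{main})--(\ref{VW}) of the four-level problem with a reflection symmetry. It gives the number of pairs (\ref{su2total}) and the vacuum persistence probability (\ref{su2vac}) of a massive doublet in the axion--$SU(2)$ background, for all momenta and couplings. For an electric field with axion and dipole couplings it solves the transverse modes, while the sum rule (\ref{sumrule}) holds in every direction.

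Two questions are left open. For oblique momenta in the electric field with $\mu_+\ne\mu_-$, we have the product formula, the sum rule and bounds, but no elementary expression for each branch. Moreover, our results concern asymptotic occupation numbers. A rate per unit volume requires in addition a choice of the creation time, and the induced current requires the mode functions at finite times. For the latter, the series (\ref{out}) with the coefficients (\ref{product}) could serve as a starting point, and (\ref{main}) provides an exact test for numerical solutions of the coupled equations.

\end{document}
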